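\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}

\title{Sub-Lipschitz Hessians for Bellman Equations by Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Fern\'andez-Real: for each $\sigma\in(0,1)$, some uniformly elliptic equation
\[\max\bigl\{\tr(A_1D^2u),\tr(A_2D^2u)\bigr\}=0\qquad\text{in }\R^4\]
with constant coefficients has a nonzero $C^{2,\sigma}_{\rm loc}$ solution that is homogeneous of degree $2+\sigma$. The solution is written down directly, as the even reflection of one power series, and the equation is checked by calculus.
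\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\subsection{The regularity problem}

Solutions of a convex, uniformly elliptic equation $F(D^2u)=0$ have H\"older continuous second derivatives, by the theorem of Evans and Krylov \cite{Evans1982,Krylov1983}. It is natural to ask how large the H\"older exponent can be when $F$ is not differentiable. The first case to consider is the Bellman equation
\[\max\{L_1u,L_2u\}=0,\qquad L_iu=\tr(A_iD^2u),\]
where $A_1,A_2$ are positive definite elements of the space $\Sym^n$ of symmetric $n\times n$ matrices.

For this equation, $C^{2,\gamma}$ regularity for some $\gamma>0$ goes back to Br\'ezis and Evans \cite{BrezisEvans1979}. Caffarelli, De Silva, and Savin \cite{CaffarelliDeSilvaSavin2018} showed that solutions are $C^{2,1}$ when $n=2$, and the same question for $n\geq3$ was posed in \cite[Section~4.5]{FernandezRealRosOton2022}. Fern\'andez-Real \cite{FernandezReal2026} recently showed that the answer is negative for $n=4$, and that no H\"older exponent works for all pairs of matrices. The purpose of this note is to give an elementary proof of his theorem.

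\subsection{Main result}

We write points of $\R^4$ as $z=(x,y)\in\R^2\times\R^2$.

\begin{thm}[{\cite[Theorem~1.1]{FernandezReal2026}}]\label{thm:main}
Let $\sigma\in(0,1)$. Then one can find positive definite matrices $A_1,A_2\in\Sym^4$ and a $(2+\sigma)$-homogeneous function $u\in C^{2,\sigma}_{\rm loc}(\R^4)$, $u\not\equiv0$, with
\begin{equation}\label{eq:bellman}
\max\bigl\{\tr(A_1D^2u),\tr(A_2D^2u)\bigr\}=0\qquad\text{in }\R^4.
\end{equation}
For no $\beta>\sigma$ is $u$ of class $C^{2,\beta}$ at the origin.
\end{thm}

The proof also recovers the switching set found in \cite{FernandezReal2026}, namely
\[\{L_1u=L_2u\}=\{|x|=|y|\}.\]

\subsection{Comparison with the transmission approach}

The argument in \cite[Section~2]{FernandezReal2026} works two derivatives below the solution. There, $(L_1-L_2)u$ is constructed first, as a solution of the transmission problem studied in \cite{AnderssonMikayelyan2013,CaffarelliDeSilvaSavin2018}. An estimate and a continuity argument for spherical Dirichlet eigenvalues give a cone carrying a positive harmonic function of degree $\sigma$; related profiles appear in \cite{SoaveTerracini2023}. The conormal measures of two copies of this function are then matched. Finally, $u$ is recovered by inverting an operator on the sphere, with the help of Schauder estimates and Liouville's theorem.

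We construct $u$ itself, so none of these steps is needed. Only the proof is new: the function $\Delta_xh$ below is a multiple of the cone profile of \cite{FernandezReal2026}, and we arrive at the same example.

\subsection{Idea of the construction}

We start from a harmonic function $h$ of degree $2+\sigma$ on $\{x\neq0\}$ that depends only on $|x|$ and $|y|$. The quotient $h/(|x||y|)^{1+\sigma/2}$ is a function $g$ of the single variable $\log(|y|/|x|)$. The key point is that $\Delta_xh$ is a negative multiple of $g'$; see \eqref{eq:key}. The first critical point of $g$ therefore serves two purposes. Even reflection about it is $C^2$, and up to it $\Delta_xh$ has a sign, which is the inequality required in \eqref{eq:bellman}. Such a point exists because $g$ tends to $+\infty$.

The form of the two matrices, and the symmetry $x\leftrightarrow y$, are taken from \cite[Section~2]{FernandezReal2026}. The idea of gluing copies of a linear solution along a boundary where its normal derivative vanishes comes from the planar example with three operators in \cite[Section~3]{FernandezReal2026}. The series defining $h$ is that of the classical Legendre function $P_\nu(1-2t)$, see \cite[Section~14.3]{DLMF}, and such hypergeometric formulas for invariant harmonic functions are standard; see, e.g., \cite[Lemma~2.1]{FiresterTsiamisWang2026}. No result from these sources is used in the proof, which occupies Section~\ref{sec:proof}.

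\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $\sigma\in(0,1)$, and put
\[\nu:=1+\frac\sigma2,\qquad \mu:=\nu(\nu+1),\qquad\text{so that}\quad 2<\mu<6.\]

\subsection{A harmonic function of degree \texorpdfstring{$2+\sigma$}{2+sigma}}

Define
\begin{equation}\label{eq:series}
f(t):=\sum_{k=0}^\infty a_kt^k,\qquad a_0:=1,\qquad (k+1)^2a_{k+1}=\bigl(k(k+1)-\mu\bigr)a_k.
\end{equation}

\begin{lem}\label{lem:harmonic}
The series \eqref{eq:series} converges for $|t|<1$, and $f(t)\to+\infty$ as $t\uparrow1$. The function
\[h(z):=|z|^{2\nu}f\bigl(|y|^2/|z|^2\bigr)\]
is smooth and harmonic in $\{x\neq0\}$.
\end{lem}

\begin{proof}
The recursion gives
\[ka_k=-\mu\prod_{j=1}^{k-1}\Bigl(1-\frac{\mu}{j(j+1)}\Bigr)\qquad\text{for }k\geq1.\]
As $2<\mu<6$, the factor with $j=1$ is negative and all the others are positive. Since $\sum_j\frac1{j(j+1)}<\infty$, it follows that $ka_k$ has a finite, positive limit. This proves both assertions about $f$.

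In $\{x\neq0\}$ the function $t:=|y|^2/|z|^2$ is smooth with values in $[0,1)$, so $h$ is smooth and may be differentiated term by term. The product rule, applied to $|z|^{2\nu}t^k=|y|^{2k}|z|^{2\nu-2k}$, gives
\[\Delta\bigl(|z|^{2\nu}t^k\bigr)=4|z|^{2\nu-2}\Bigl[k^2t^{k-1}+\bigl(\mu-k(k+1)\bigr)t^k\Bigr].\]
Multiplying by $a_k$ and summing, we get $\Delta h=0$ from \eqref{eq:series}.
\end{proof}

\subsection{The cone of reflection}

For $x,y\neq0$, let $r:=|x|$, $s:=|y|$, and $\tau:=\log(s/r)$. Then
\begin{equation}\label{eq:profile}
h=(rs)^\nu g(\tau),\qquad\text{where}\quad g(\tau):=(2\cosh\tau)^\nu f\Bigl(\frac1{1+e^{-2\tau}}\Bigr).
\end{equation}
By Lemma~\ref{lem:harmonic}, $g$ is smooth on $\R$ and $g(\tau)\to+\infty$ as $\tau\to+\infty$.

\begin{lem}\label{lem:cone}
There is $\tau_0\in\R$ such that $g'(\tau_0)=0$ and
\[\Delta_xh>0\qquad\text{in }\{|y|<e^{\tau_0}|x|\}.\]
\end{lem}

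\begin{proof}
On functions of $r$ and $s$ we have $r^2\Delta_x=(r\partial_r)^2$ and $s^2\Delta_y=(s\partial_s)^2$. Thus, by \eqref{eq:profile},
\[r^2\Delta_xh=(rs)^\nu(\nu-\partial_\tau)^2g,\qquad s^2\Delta_yh=(rs)^\nu(\nu+\partial_\tau)^2g.\]
Subtracting, and using $\Delta_yh=-\Delta_xh$, we obtain
\begin{equation}\label{eq:key}
(r^2+s^2)\,\Delta_xh=-4\nu\,(rs)^\nu g'(\tau).
\end{equation}
Since $h(x,0)=|x|^{2\nu}$, we have $\Delta_xh(x,0)>0$ for $x\neq0$. Letting $s\downarrow0$ in \eqref{eq:key} with $r=1$, we see that $g'<0$ near $-\infty$. But $g\to+\infty$ at $+\infty$, so $g'$ has a smallest zero $\tau_0$. Then $g'<0$ on $(-\infty,\tau_0)$, and \eqref{eq:key} gives the inequality at the remaining points, those with $y\neq0$.
\end{proof}

\subsection{Proof of the main result}

It remains to move the boundary of this cone to $\{|x|=|y|\}$ and to reflect.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
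Let $\kappa:=e^{\tau_0}$ and
\[A_1:=\begin{pmatrix}\kappa^2{\rm Id}_2&0\\0&{\rm Id}_2\end{pmatrix},\qquad
A_2:=\begin{pmatrix}{\rm Id}_2&0\\0&\kappa^2{\rm Id}_2\end{pmatrix},\]
so that $L_1=\kappa^2\Delta_x+\Delta_y$ and $L_2=\Delta_x+\kappa^2\Delta_y$. Set $v(0):=0$ and, for $z\neq0$,
\[v(x,y):=\begin{cases}h(x,\kappa y),&|y|\leq|x|,\\ h(y,\kappa x),&|x|\leq|y|.\end{cases}\]
The two formulas agree when $|x|=|y|$. The function $v$ is homogeneous of degree $2\nu=2+\sigma$ and satisfies $v(x,y)=v(y,x)$. Moreover, $v(x,0)=|x|^{2+\sigma}$, so $v$ is nonzero and is not $C^{2,\beta}$ at the origin for any $\beta>\sigma$.

We first check that $v\in C^{2,\sigma}_{\rm loc}(\R^4)$. It is smooth where $|x|\neq|y|$. Near a point with $|x|=|y|\neq0$, the functions $r,s,\tau$ are smooth, and \eqref{eq:profile} gives
\[v=(\kappa rs)^\nu g(\tau_0-|\tau|).\]
Because $g'(\tau_0)=0$, the function $g(\tau_0-|\tau|)$ is $C^2$, with locally Lipschitz second derivative $g''(\tau_0-|\tau|)$. Hence $v\in C^{2,1}_{\rm loc}(\R^4\setminus\{0\})$. Homogeneity gives $D^jv=O(|z|^{2+\sigma-j})$ for $j\leq2$, so $v\in C^2(\R^4)$. It also reduces the bound $|D^2v(z)-D^2v(z')|\leq C|z-z'|^\sigma$ to the case $|z'|\leq|z|=1$. If $|z'|\geq\frac12$, the bound holds because $D^2v$ is Lipschitz on the shell $\{\frac12\leq|z|\leq1\}$. Otherwise $|z-z'|\geq\frac12$, and it holds because $D^2v$ is bounded on the unit ball.

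We now check the equation. In $\{|y|<|x|\}$, Lemmas~\ref{lem:harmonic} and~\ref{lem:cone} give $\Delta_yv=-\kappa^2\Delta_xv$ and $\Delta_xv>0$. Take $u:=v$ if $\kappa\geq1$ and $u:=-v$ otherwise. Then
\begin{equation}\label{eq:phase}
L_1u=0,\qquad L_2u=-|\kappa^4-1|\,\Delta_xv\leq0\qquad\text{in }\{|y|<|x|\}.
\end{equation}
Exchanging $x$ and $y$ preserves $u$ and exchanges $L_1$ and $L_2$. So \eqref{eq:bellman} holds wherever $|x|\neq|y|$, and by continuity of $D^2u$ it holds in all of $\R^4$.
\end{proof}

To identify the switching set, note that $\kappa\neq1$, since otherwise $u$ would be harmonic in $\R^4$ and hence smooth. The inequality in \eqref{eq:phase} is therefore strict, and by symmetry $L_1u\neq L_2u$ whenever $|x|\neq|y|$. On $\{|x|=|y|\}$, both $L_1u$ and $L_2u$ vanish by continuity.

\end{document}
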